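\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of decay to equilibrium for bipolar
energy-reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

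\begin{abstract}
Haskovec, Hittmeir, Markowich and Mielke proved exponential convergence to
equilibrium for two bipolar energy-reaction-diffusion systems, one on the
torus and one in the full space with a confining potential. We give a short
proof that covers both systems at once, in every dimension and with explicit
constants. It rests on the fact that the total carrier density $n+p$ is the
Euclidean length of the vector $(2\sqrt{np},\,n-p)$. The entropy
entropy-production estimate then follows from the triangle inequality,
Pinsker's inequality and the logarithmic Sobolev inequality for the
equilibrium measure.
\end{abstract}

\noindent MSC: 35K57, 35B40, 82D37.

\section{Introduction}

The aim of this paper is to simplify the long-time analysis of the system
\begin{equation}\label{eq:system}
\begin{aligned}
\partial_t n&=\kappa\diver(\nabla n+2n\nabla V)+k\big(e-\exp(2V)\,np\big),\\
\partial_t p&=\kappa\diver(\nabla p+2p\nabla V)+k\big(e-\exp(2V)\,np\big),\\
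\partial_t e&=\kappa\diver(\nabla e+2e\nabla V)
\end{aligned}
\end{equation}
for the densities $n,p$ of electrons and holes and the internal energy $e$.
Haskovec, Hittmeir, Markowich and Mielke \cite{HHMM} derived it from the
gradient structures of \cite{Mie11}. Their main result is that solutions
converge exponentially fast to equilibrium, both on the torus with $V=0$ and
in the full space with a confining potential. The heart of the matter is an
estimate $\calH\le K\calP$ between the relative entropy and its production.

Their proof extends the isothermal analysis of Di Francesco, Fellner and
Markowich \cite{DFM08}, see also \cite{DF06,MHM15}. It uses a logarithmic
Sobolev inequality for the time-dependent measure $e\dd x$, a Sobolev
imbedding and the Poincar\'e inequality. The reaction term is handled by
expanding $\sqrt n$ and $\sqrt p$ about their means, with three auxiliary
lemmas for the resulting constant states and remainders. Later work has gone
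towards more general models. Mielke and Mittnenzweig \cite{MM18} treat
energy-reaction-diffusion systems by a convexity method, which gives explicit
rates under additional restrictions, and by a more general compactness method.
Fellner and Kniely \cite{FK20} treat trap-assisted recombination, first for
constant states and then for general ones. Kniely \cite{Kni25} includes the
electrostatic potential and compares $\calH$ and $\calP$ with a quadratic
functional, for bounded solutions in bounded domains.

The new step is already visible for $e\equiv1$ on a torus of volume one. The
equilibrium $(a,b)$ is then fixed by $ab=1$ and $a-b=\bar n-\bar p$, where
bars denote means. As in \cite{DF06,DFM08,HHMM}, diffusion controls the
distance of $n$ and $p$ from their means, and the difficulty is to control
$\bar n-a=\bar p-b$. We write
\[
n+p=\big|(2\sqrt{np},\,n-p)\big|,\qquad a+b=\big|(2,\,\bar n-\bar p)\big|,
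\]
so that the triangle inequality in $\R^2$ gives, pointwise,
\[
|n+p-a-b|\le 2\,|\sqrt{np}-1|+|n-\bar n|+|p-\bar p| .
\]
On the right, the first term is controlled by the reaction and the other two
by diffusion. One integration therefore bounds $|\bar n-a|$, with no expansion
and no distinction of cases. The formula for $n+p$ is the textbook way to
compute equilibrium carrier densities, but we have not seen it used in an
entropy estimate. A second pointwise identity, \eqref{eq:parallel} below,
separates the energy from the densities and removes the need for the measure
$e\dd x$.

Section~\ref{s:setting} puts the two models of \cite{HHMM} into a common form.
Section~\ref{s:conv} proves the entropy entropy-production estimate and the
convergence theorem. Appendix~\ref{s:app} contains the standard inequalities
that we use. It also justifies, for nonsmooth solutions, the dissipation
relation that is taken for granted in \cite{HHMM}. All references to
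\cite{HHMM} are to the arXiv version.

\section{Steady states, relative entropy and evolution equations}
\label{s:setting}

\subsection{The $x$-independent and the $x$-dependent case}

We consider \eqref{eq:system} in any dimension $d\ge1$, in either of the
following settings, which are those of \cite[Sect.~6.1 and 6.2]{HHMM}:
\begin{itemize}
\item[(A)] $\Omega=\T^d=\R^d/\mathbb Z^d$ and $V=0$;
\item[(B)] $\Omega=\R^d$, and $V\in C^2(\R^d)$ is the sum of a uniformly
convex function and a bounded function, with $\int\exp(-2V)\dd x=1$.
\end{itemize}
Here $\kappa>0$ is a constant. The reaction coefficient satisfies
$k\ge k_0>0$ and may depend on $t$, $x$ and the solution. We normalize the
energy $E_0=\int e\dd x$ to $1$. This is no restriction, since
\eqref{eq:system} is invariant under
\begin{equation}\label{eq:scaling}
(n,p,e,k)\mapsto\big(n/\sqrt{E_0},\ p/\sqrt{E_0},\ e/E_0,\ \sqrt{E_0}\,k\big).
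\end{equation}
The steady state with the charge of the initial data is
\[
(n^*,p^*,e^*)=(a,b,1)\exp(-2V),\qquad a,b>0,\quad ab=1,\quad
a-b=\int_\Omega(n_0-p_0)\dd x .
\]
In \cite{HHMM} the numbers $a,b$ are called $C_n,C_p$. We put $\sigma=a+b$.

Let $\mu$ be the probability measure $e^*\dd x$. We write
$\av\phi=\int\phi\dd\mu$, and $\|\cdot\|_q$ for the norm of $L^q(\mu)$. In the
variables
\[
u=n/e^*,\qquad v=p/e^*,\qquad f=e/e^*,\qquad g=\sqrt f,
\]
and with $L=\Delta-2\nabla V\cdot\nabla$, both models read
\begin{equation}\label{eq:uvf}
\partial_tu=\kappa Lu+r,\qquad \partial_tv=\kappa Lv+r,\qquad
\partial_tf=\kappa Lf,\qquad r=k(f-uv).
\end{equation}
We abbreviate $\bar u=\av u$, $\bar v=\av v$ and
$m=\bar u+\bar v=\int(n+p)\dd x$.

The Dirichlet form $\av{|\nabla\phi|^2}$ on $H^1(\mu)$ defines the Markov
semigroup $S_t=\exp(\kappa tL)$. It is a contraction on $L^1(\mu)$ and
preserves order, constants and means. By a \emph{solution} we mean a
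nonnegative $U=(u,v,f)\in C([0,\infty);L^1(\mu))^3$ with
$r\in L^1_{\rm loc}([0,\infty);L^1(\mu))$ and
\begin{equation}\label{eq:duhamel}
U(t)=S_tU(0)+\int_0^tS_{t-\tau}(r,r,0)(\tau)\dd\tau .
\end{equation}
As in \cite{HHMM}, we assume that $e_0/e^*$ lies between two positive
constants, which we call $g_-^2$ and $g_+^2$. Both $f$ and $u-v$ evolve by
$S_t$, so at all times
\begin{equation}\label{eq:constraints}
\av f=1,\qquad \bar u-\bar v=a-b,\qquad 0<g_-\le g\le g_+ .
\end{equation}
In particular $g_-\le\av g\le1$.

\subsection{Relative entropy and entropy production}

Let $h(x|y)=x\ln(x/y)-x+y\ge0$ and fix $c>0$. In our variables the relative
entropy of \cite{HHMM} is
\begin{equation}\label{eq:H}
\calH=\Av{h(u|ag)+h(v|bg)+\frac{\sigma+c}2\,(g-1)^2}.
\end{equation}
For smooth positive solutions, integration by parts gives
$\frac{\mathrm d}{\mathrm dt}\calH=-\calP$ with
\[
\calP=\kappa\Av{u\Big|\nabla\ln\frac ug\Big|^2+v\Big|\nabla\ln\frac vg\Big|^2
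+(u+v+cg)|\nabla\ln g|^2}+\Av{k(uv-f)\ln\frac{uv}f}.
\]
Since $|X-Y|^2+|Y|^2\ge\frac12|X|^2$, we have
\begin{equation}\label{eq:P0}
\calP\ \ge\ \calP_0:=\kappa\Av{2|\nabla\sqrt u|^2+2|\nabla\sqrt v|^2
+c\,\frac{|\nabla g|^2}g}+\Av{k(uv-f)\ln\frac{uv}f},
\end{equation}
where $\calP_0=\infty$ unless $\sqrt u,\sqrt v,g\in H^1(\mu)$. Hence
\begin{equation}\label{eq:diss}
\calH(t_1)+\int_{t_0}^{t_1}\calP_0\dd t\le\calH(t_0)
\qquad\text{for }0\le t_0\le t_1 .
\end{equation}
Lemma~\ref{l:diss} shows that \eqref{eq:diss} holds for every solution.

\section{Convergence to equilibrium}\label{s:conv}

For $\phi\ge0$ let $\Ent\phi=\av{h(\phi|\av\phi)}$. We use the logarithmic
Sobolev inequality for $\mu$, the Csisz\'ar-Kullback-Pinsker inequality and
two elementary bounds (see Appendix~\ref{ss:standard}):
\begin{gather}
\Ent\phi\le\CLS\,\av{|\nabla\sqrt\phi|^2},\label{eq:LSI}\\
\|\phi-\psi\|_1^2\le\tfrac23\av{\phi+2\psi}\,\av{h(\phi|\psi)},\label{eq:CKP}\\
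(\sqrt x-\sqrt y)^2\le h(x|y)\le\frac{(x-y)^2}y,\qquad
4(\sqrt x-\sqrt y)^2\le(x-y)\ln\frac xy .\label{eq:elem}
\end{gather}

\begin{proposition}[Entropy entropy-production estimate]\label{p:EEP}
In both cases \textup{(A)} and \textup{(B)}, all nonnegative
$u,v,f\in L^1(\mu)$ with \eqref{eq:constraints} satisfy
$\calH\le K(m)\,\calP_0\le K(m)\,\calP$, where
\begin{equation}\label{eq:K}
K(m)=\max\Big\{\frac{(2+3\sigma m)\,\CLS}{2\kappa},\
\frac{(8\sigma+c)\,g_+\CLS}{c\,\kappa\,g_-},\ \frac{3\sigma}{2k_0}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\calP_0<\infty$. Put
\[
D=\Ent u+\Ent v,\qquad T=\|g-1\|_2^2,\qquad R=\|\sqrt{uv}-g\|_2^2,\qquad
s=\bar u-a=\bar v-b .
\]

\emph{Step 1: $\calP_0$ controls $D$, $T$ and $R$.}
Since $\av f=1$, \eqref{eq:elem} and \eqref{eq:LSI} give
\[
T\le\Ent f\le\CLS\av{|\nabla g|^2}\le\CLS\,g_+\av{|\nabla g|^2/g}.
\]
Applying \eqref{eq:LSI} to $u$ and $v$, and \eqref{eq:elem} to the reaction
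term, we obtain
\begin{equation}\label{eq:step1}
\calP_0\ge\frac{2\kappa}{\CLS}\,D+\frac{c\,\kappa}{\CLS\,g_+}\,T+4k_0R .
\end{equation}

\emph{Step 2: $D$, $T$ and $s^2$ control $\calH$.}
The definition of $h$ gives the identity
\begin{equation}\label{eq:parallel}
h(u|ag)+h(u|a/g)=2h(u|a)+a\,(g-1)^2/g .
\end{equation}
We drop the nonnegative term $h(u|a/g)$ and use
$\av{h(u|a)}=\Ent u+h(\bar u|a)\le\Ent u+s^2/a$. We do the same for $v$.
As $1/a+1/b=\sigma$, this yields
\begin{equation}\label{eq:step2}
\calH\le2D+2\sigma s^2+\Big(\frac\sigma{g_-}+\frac{\sigma+c}2\Big)T .
\end{equation}

\emph{Step 3: $D$, $T$ and $R$ control $s^2$.}
The vectors $(2\sqrt{uv},\,u-v)$ and $(2,\,a-b)=(2,\,\bar u-\bar v)$ have
Euclidean lengths $u+v$ and $a+b$. Therefore
\[
|u+v-a-b|\le2|\sqrt{uv}-g|+2|g-1|+|u-\bar u|+|v-\bar v| .
\]
The mean of $u+v-a-b$ is $2s$. By \eqref{eq:CKP} we have
$\|u-\bar u\|_1^2\le2\bar u\Ent u$, and likewise for $v$. Integration and the
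Cauchy-Schwarz inequality now give
\[
2|s|\le2\sqrt R+2\sqrt T+\sqrt{2mD},\qquad\text{hence}\qquad
s^2\le3R+3T+\tfrac32mD .
\]

Inserting this into \eqref{eq:step2} and using $g_-\le1$, we arrive at
\[
\calH\le(2+3\sigma m)\,D+\frac{8\sigma+c}{g_-}\,T+6\sigma R .
\]
A termwise comparison with \eqref{eq:step1} finishes the proof.
\end{proof}

\begin{theorem}[Exponential convergence to equilibrium]\label{t:main}
In case \textup{(A)} or \textup{(B)}, let $(n,p,e)$ be a solution of
\eqref{eq:system} whose initial data have finite relative entropy $\calH_0$
and satisfy $g_-^2e^*\le e_0\le g_+^2e^*$ with $0<g_-\le g_+<\infty$. Then
\[
m(t)\le2(\calH_0+\sigma),\qquad\text{so that}\qquad
\widehat K:=\sup_{t>0}K(m(t))\le K(2\calH_0+2\sigma)<\infty .
\]
For all $t\ge0$ we have $\calH(t)\le\calH_0\exp(-t/\widehat K)$ and
\begin{equation}\label{eq:decay}
\|n-n^*\|_{L^1(\Omega)}^2+\|p-p^*\|_{L^1(\Omega)}^2
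+\|\sqrt e-\sqrt{e^*}\|_{L^2(\Omega)}^2\le C\,\calH_0\exp(-t/\widehat K),
\end{equation}
where
\[
C=\max\Big\{\frac43\big(m+2\sigma\av g\big),\
\frac{2(1+2a^2+2b^2)}{\sigma+c}\Big\}
\]
is bounded uniformly in time.
\end{theorem}

\begin{proof}
By \eqref{eq:diss}, $\calH$ is nonincreasing. From \eqref{eq:elem} we get
$x\le2h(x|y)+2y$, and thus
$m\le2\calH+2\sigma\av g\le2(\calH_0+\sigma)$. This bounds $\widehat K$
and $C$.

Proposition~\ref{p:EEP}, \eqref{eq:diss} and the monotonicity of $\calH$ give
$\big(1+(t_1-t_0)/\widehat K\big)\calH(t_1)\le\calH(t_0)$. Applying this on
$j$ equal subintervals of $[0,t]$ and letting $j\to\infty$ proves the decay of
$\calH$.

The left-hand side of \eqref{eq:decay} equals $\|u-a\|_1^2+\|v-b\|_1^2+T$,
with $T=\|g-1\|_2^2$. By \eqref{eq:CKP},
\[
\|u-a\|_1^2\le2\|u-ag\|_1^2+2a^2T
\le\tfrac43\big(\bar u+2a\av g\big)\av{h(u|ag)}+2a^2T,
\]
and likewise for $v$. Adding these bounds and comparing with \eqref{eq:H}, we
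see that the left-hand side of \eqref{eq:decay} is at most $C\,\calH(t)$.
\end{proof}

\begin{remark}
Proposition~\ref{p:EEP} and Theorem~\ref{t:main} give the two entropy
entropy-production estimates and the two convergence theorems of
\cite[Sect.~6]{HHMM}. The scaling \eqref{eq:scaling} divides $\calH$ and
$\calP$ by $\sqrt{E_0}$, and the left-hand side of \eqref{eq:decay} by $E_0$.
For general $E_0$ the prefactor is thus $\sqrt{E_0}\,C$, which on the torus is
exactly the one in \cite{HHMM}. The constant \eqref{eq:K} differs in value
from theirs but depends on the same data. The rate is its reciprocal; the
exponent $-\widehat Kt$ printed in \cite{HHMM} should be read as
$-t/\widehat K$.
\end{remark}

\begin{remark}
The proof uses the evolution only through \eqref{eq:constraints} and
\eqref{eq:diss}, so it applies to any notion of solution with these two
properties. It needs no $L^\infty$ bound on $n$, $p$ or $k$. It also avoids
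the imbedding $H^1(\mu)\subset L^4(\mu)$, and with it the restriction $d\le4$
of \cite{HHMM}. This matters in case (B), where the imbedding can fail: for
the standard Gaussian measure and $\phi=\exp(\lambda x_1)$ one has
$\|\phi\|_4^2=\exp(4\lambda^2)$, but
$\|\phi\|_{H^1(\mu)}^2=(1+\lambda^2)\exp(2\lambda^2)$.
\end{remark}

\appendix
\section{Appendix}\label{s:app}

\subsection{Standard inequalities}\label{ss:standard}

The logarithmic Sobolev inequality \eqref{eq:LSI}, for $\phi\ge0$ with
$\sqrt\phi\in H^1(\mu)$, is the only functional inequality that we quote. On
$\T^d$ it holds with $\CLS=1/(2\pi^2)$. In case (B), write $V=V_1+V_2$ with
$V_1-\frac\alpha2|x|^2$ convex, $\alpha>0$, and $V_2$ bounded. Then it holds
with $\CLS=\alpha^{-1}\exp(2\osc V_2)$, by the Bakry-\'Emery criterion and the
Holley-Stroock perturbation lemma. See \cite[Ch.~5]{BGL14} for all of this,
and \cite{BL00} for nonsmooth $V_1$.

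For completeness we recall the usual proofs of the other inequalities. The
first pair in \eqref{eq:elem} follows from $\ln z\le z-1$ with $z=\sqrt{y/x}$
and with $z=x/y$. The last bound in \eqref{eq:elem} is the Cauchy-Schwarz
inequality for $\int_y^xz^{-1/2}\dd z$. Finally, Taylor's formula and Jensen's
inequality for the probability measure $2(1-\tau)\dd\tau$ give
\[
h(x|y)=(x-y)^2\int_0^1\frac{1-\tau}{y+\tau(x-y)}\dd\tau
\ge\frac{3(x-y)^2}{2(x+2y)} ,
\]
and \eqref{eq:CKP} follows by the Cauchy-Schwarz inequality.

\subsection{The dissipation inequality for nonsmooth solutions}

The following routine truncation argument is needed only when the integration
by parts leading to \eqref{eq:diss} is not justified directly.

\begin{lemma}\label{l:diss}
Every solution with $0<g_-\le g(0)\le g_+<\infty$ satisfies \eqref{eq:diss}.
\end{lemma}

\begin{proof}
We may take $t_0=0$. For $N>1$, $x\in\R$ and $y>0$ let
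\[
[x]_N=\min\{\max\{x,1/N\},N\},\qquad
h_N(x|y)=\max_{1/N\le\xi\le N}\,(x\ln\xi-y\xi+y).
\]
The maximum is attained at $\xi=[x/y]_N$, and for $x\ge0$ we have
$0\le h_N\uparrow h$ as $N\to\infty$. Let $\Phi_N(u,v,f)$ be the integrand of
\eqref{eq:H} with $h_N$ in place of $h$. Its gradient
\[
\mathrm D\Phi_N=\Big(\ln\xi,\ \ln\eta,\
\frac{\sigma+c}2-\frac{a\xi+b\eta+c}{2g}\Big),\qquad
\xi=\Big[\frac u{ag}\Big]_N,\quad\eta=\Big[\frac v{bg}\Big]_N,
\]
is bounded and Lipschitz on $\R^2\times[g_-^2,g_+^2]$.

On the right-hand side of \eqref{eq:duhamel}, replace $u(0)$, $v(0)$ and $r$
by their truncations at $\pm j$, and call the truncated source $r^j$. The
resulting $U^j=(u^j,v^j,f)$ converges to $U$ in $C([0,t_1];L^1(\mu))^3$. It
solves linear equations with bounded data, so its components lie in
$L^2(0,t_1;H^1(\mu))$ with time derivatives in the dual space. We may
therefore test with $\mathrm D\Phi_N(U^j)$. Omitting the index $j$, we get
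\[
\av{\Phi_N(U(t_1))}+\int_0^{t_1}
\Av{\kappa\Big(Q_u+Q_v+c\,\frac{|\nabla g|^2}g\Big)-r\ln(\xi\eta)}\dd t
=\av{\Phi_N(U(0))},
\]
where $Q_u=\nabla\ln\xi\cdot(\nabla u-a\xi\nabla g)+a\xi|\nabla g|^2/g$, and
$Q_v$ is defined in the same way. On the set $\{1/N<\xi<N\}$ we have
$a\xi=u/g$, so that
\[
Q_u=u|\nabla\ln(u/g)|^2+u|\nabla\ln g|^2\ge2|\nabla\sqrt u|^2 .
\]
Almost everywhere outside this set, $\nabla\xi=0$ and $Q_u\ge0$. Hence, for
fixed $M>1$ and all sufficiently large $N$, independently of $j$, we have
$Q_u\ge2|\nabla\sqrt{[u]_M}|^2$, and likewise for $v$.

We insert these bounds and let $j\to\infty$. The Dirichlet integrals are lower
semicontinuous, and the reaction term converges because $|r^j|\le|r|$ and
$\ln(\xi\eta)$ is bounded. In the limit the reaction term is
$k(uv-f)\ln(\xi\eta)$. It is nonnegative, because $[\,\cdot\,]_N$ is
nondecreasing, $[1/x]_N=1/[x]_N$, and
$\frac u{ag}\cdot\frac v{bg}=\frac{uv}f$. Letting first $N\to\infty$ and then
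$M\to\infty$, we obtain \eqref{eq:diss} from Fatou's lemma and lower
semicontinuity.
\end{proof}

\end{document}
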